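\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\G}{\overline G}
\newcommand{\hL}{\widehat L}
\newcommand{\hS}{\widehat S}

\begin{document}

\title[Recognition of almost simple groups]{On recognition of almost simple symplectic and orthogonal groups of small dimensions by spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite groups are isospectral if they have the same set of element orders. Let $A$ be an arbitrary almost simple group whose socle $L$ is $S_6(q)$, $O_7(q)$, or $O_8^+(q)$, with $q>3$ odd. We determine exactly when infinitely many finite groups are isospectral to $A$, and prove that otherwise every such group is almost simple with socle $L$. For the socles $S_6(q)$ and $O_7(q)$, we list these groups.
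\end{abstract}

\maketitle

\section{Introduction}

All groups below, except algebraic groups, are finite. The set $\omega(G)$ of element orders of a group $G$ is called its spectrum, and $h(G)$ is the number of isomorphism types of groups isospectral to $G$, that is, having the same spectrum. A nontrivial solvable normal subgroup forces $h(G)=\infty$ \cite[Lemma 1]{Maz}.

Grechkoseeva, Vasil'ev and Zvezdina \cite{GVZ} completed the description of the groups isospectral to the simple groups $S_6(q)$, $O_7(q)$ and $O_8^+(q)$. The same problem has since been solved for all simple groups; the last step is due to Grechkoseeva, Staroletov and Vasil'ev \cite{GSV}, and the earlier work is surveyed in \cite{Survey}. Much less is known about almost simple groups of Lie type that are not isospectral to their socles. Recently Grechkoseeva and Vasil'ev \cite{GV} settled the groups with abelian Sylow $2$-subgroups and socle $^2G_2(q)$, $L_2(2^m)$ or $L_2(3^m)$.

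In this paper we extend the main theorem of \cite{GVZ}, for all odd $q>3$, from the simple groups to all their automorphic extensions. Throughout, $L$ is one of $S_6(q)$, $O_7(q)$, $O_8^+(q)$, where $q=p^m>3$ and $p$ is an odd prime. We have $\Out L=D\times\langle\varphi\rangle$, where $\varphi$ is a field automorphism of order $m$ and $D$ is generated by the diagonal and graph automorphisms. Here $D\simeq Sym_4$ if $L=O_8^+(q)$, and $|D|=2$ otherwise. Given $L\le A\le\Aut L$, we put $X=A/L$ and $X_0=X\cap D$.

\begin{theorem}\label{t:1}
Let $L\le A\le\Aut L$. Put $c=100$ if $X_0\simeq Alt_4$ and $X$ has a quotient $Sym_3$, and $c=50$ otherwise.
\begin{enumerate}
\item Suppose that $X_0$ is a nontrivial $2$-group or $Alt_4$, and that $p\ne5$ or $c\in\omega(A)$. Then $h(A)=\infty$.
\item In all other cases, every group isospectral to $A$ is almost simple with socle isomorphic to $L$. In particular, $h(A)$ is finite.
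\end{enumerate}
\end{theorem}

For two of the three series we obtain a complete solution of the recognition problem.

\begin{theorem}\label{t:2}
Let $L$ be $S_6(q)$ or $O_7(q)$, and let $L\le A\le \Aut L$.
\begin{enumerate}
\item If $X\le\langle\varphi\rangle$ and $p\ne5$, then $\omega(G)=\omega(A)$ if and only if $G\simeq L\rtimes\langle\psi\rangle$, where $\psi$ is a field automorphism whose order has the same odd part as $|X|$.
\item If $D\le X$, and $p\ne5$ or $|X:D|$ is not coprime to $10$, then $h(A)=\infty$.
\item In all other cases, $h(A)=1$.
\end{enumerate}
\end{theorem}

We do not treat $q=3$ or even $q$. For $L=O_8^+(q)$, we do not sort the finitely many groups of Theorem \ref{t:1}(ii) by their spectra. Both theorems rest on the following result, in which the equality of spectra assumed in \cite[Theorem 2]{GVZ} is relaxed to two inclusions.

\begin{theorem}\label{t:3}
Suppose that $\omega(L)\subseteq\omega(G)\subseteq\omega(\Aut L)$, and let $K$ be the solvable radical of $G$. Then $S\le G/K\le\Aut S$, where $S$ is one of $S_6(q)$, $O_7(q)$, $O_8^+(q)$.
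\end{theorem}

The argument of \cite{GVZ} starts from a prime that is not adjacent to $2$ in the prime graph, and deduces that $K$ is nilpotent. In our situation such a prime need not exist, so we work with three odd primes instead. We borrow from \cite{GVZ} the use of exponents and of parabolic subgroups, and Lemma \ref{l:str} adapts an argument of Vasil'ev \cite{Vas05}. The main additional tool is a congruence between the orders of two tori (Section \ref{s:cl}), which eliminates classical groups of all dimensions at once.

\section{Preliminaries}

The greatest common divisor of $a$ and $b$ is $(a,b)$. The symbols $\pi(a)$, $(a)_r$ and $(a)_{r'}$ stand for the set of prime divisors, the $r$-part and the $r'$-part of $a$, and $\phi$ is Euler's function. Signs are identified with $\pm1$. For $n\ge3$, let $R_n(a)$ be the set of primes modulo which $a$ has order $n$, and let $k_n(a)$ be the $R_n(a)$-part of $a^n-1$.

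\begin{lemma}[Zsigmondy; {\cite[Lemma 1.5]{Vas15}}]\label{l:zs}
If $a\ge2$, $n\ge3$ and $(a,n)\ne(2,6)$, then $R_n(a)\ne\varnothing$ and $k_n(a)>a^{\phi(n)/2}$.
\end{lemma}

We write $\pi(G)=\pi(|G|)$. The exponents of $G$ and of its Sylow $r$-subgroup are $\exp(G)$ and $\exp_r(G)$. Distinct primes $r,s$ are \emph{adjacent} in $G$ if $rs\in\omega(G)$. The next two lemmas are well known; see \cite[Lemma 1.1]{Vas05} for Lemma \ref{l:gen}(i) and \cite[Lemmas 2.6--2.8]{GVZ} for Lemma \ref{l:fix}.

\begin{lemma}\label{l:gen}
\begin{enumerate}
\item Three distinct primes dividing the orders of three distinct factors of a normal series of $G$ cannot be pairwise nonadjacent. In particular, a solvable group has no three pairwise nonadjacent primes.
\item If a Sylow $s$-subgroup of $G$ is cyclic and $s$ divides both the order and the index of a normal subgroup, then $G$ is $s$-solvable.
\item If $\pi(G)$ consists of two nonadjacent primes, then $G$ is a Frobenius or $2$-Frobenius group. In particular, one of its Sylow subgroups is cyclic or generalized quaternion.
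\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:fix}
Let $V\ne0$ be a vector space of characteristic $t>0$, and let $s\ne t$ be an odd prime.
\begin{enumerate}
\item If a noncyclic $s$-group acts on $V$, then one of its elements of order $s$ fixes a nonzero vector.
\item Let $Q\rtimes\langle x\rangle$ act on $V$, where $|x|=s$, $Q$ is an $r$-group, $r\ne s,t$, and $[Q,x]$ acts nontrivially. Then $C_V(x)\ne0$, unless $r=2$, $Q$ is nonabelian and $s$ is a Fermat prime.
\item Let $V$ be a section of $G$, and let $x\in G$ induce an automorphism of order $n$ on $V$. If $1+x+\dots+x^{n-1}\ne0$ on $V$, then $tn\in\omega(G)$. This is the case if $x$ induces a generator of a complement of a Frobenius group of automorphisms of $V$ whose kernel is a $t'$-group.
\end{enumerate}
\end{lemma}

The following lemma replaces the nilpotency of the solvable radical.

\begin{lemma}\label{l:red}
Let $S\le G/K\le\Aut S$, where $S$ is a nonabelian simple group. Let $t\in\pi(K)$, $s\in\pi(S)$ and $s\equiv1\pmod3$. Suppose that no element of $G$ of order $s$ centralizes an element of $K$ of order $t$. Then some subgroup $M$ of $G$ acts irreducibly on an elementary abelian $t$-subgroup $V$ of $K$ so that $M/C_M(V)$ is a perfect central extension of $S$.
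\end{lemma}

\begin{proof}
Let $P$ be a Sylow $t$-subgroup of $K$, and let $M\le N_G(P)$ be minimal subject to $MK/K=S$. Then $M$ is perfect and $F=M\cap K\le\Phi(M)$ is nilpotent. Let $V$ be a minimal $M$-invariant subgroup of $Z(P)$. Elements of order $s$ act fixed-point-freely on $V$. Hence $C_M(V)\le F$, the Sylow $s$-subgroups of $M$ are cyclic, and $s\notin\pi(F)$ by Lemma \ref{l:gen}(ii). The nilpotent group $F/C_M(V)$ is a $t'$-group, and $s$ is not a Fermat prime. So an element of $M$ of order $s$ centralizes $F/C_M(V)$ by Lemma \ref{l:fix}(ii). Its normal closure is $M$.
\end{proof}

\begin{lemma}\label{l:tz}
Let $H$ be a simple group of Lie type over a field of order $u$, and let $V\ne0$ be an $H$-module in characteristic $t$.
\begin{enumerate}
\item Let $H$ be of type $^2B_2$, $^2G_2$, $G_2$, $^3D_4$ or $^2F_4$, with $t\ne3$ in the last case, and let $t\nmid u$. Then every element of $H$ of prime order not dividing $u$ fixes a nonzero vector of $V$.
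\item If $t\mid u$ and $H$ is $F_4(u)$, or $G_2(u)$ with $u$ odd, then every element of $H$ fixes a nonzero vector of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Theorem 1.1]{TZ} and \cite[Theorem 1.3]{GT}.
\end{proof}

\section{Spectra and exponents of groups of Lie type}

We use freely the spectra of classical groups \cite{But08, But10}, the adjacency criterion \cite{VV}, the facts on exceptional groups collected in \cite[Section 3]{GVZ}, and the structure of automorphisms and their centralizers \cite{GLS}. We put $L_n^+=L_n$, $L_n^-=U_n$, $E_6^+=E_6$, $E_6^-={}^2E_6$ and $\hS=\Inndiag S$. If $S$ is defined over a field of order $u$, then $S(u^{1/d})$ is the group of the same type over the subfield of order $u^{1/d}$. The first lemma is a standard consequence of Shintani descent (see \cite{Gr16, Gr17}).

\begin{lemma}\label{l:coset}
Let $\alpha$ be a field automorphism of $S$ of order $d$, with $(d,6)=1$ if $S$ is twisted. Then the set of element orders in the coset $\alpha\hS$ is $d\cdot\omega(\Inndiag S(u^{1/d}))$. If $S=L$, then $\alpha L$ corresponds to $L(q^{1/d})$, and the rest of the coset corresponds to the remaining elements. If $S=O_8^+(q)$, $d$ is even and $\gamma$ is a standard graph involution, then the set of element orders in $\gamma\alpha\hS$ is $d\cdot\omega(\Inndiag O_8^-(q^{1/d}))$.
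\end{lemma}

\begin{lemma}\label{l:bounds}
Let $S$ be a group of Lie type (not necessarily simple) over a field of order $u$. Let $\ell$ be the rank of its algebraic group, or half of this rank for the Suzuki and Ree groups.
\begin{enumerate}
\item If $b\in\omega(\hS)$ and $(b,6)=1$, then $b\le3u^\ell$ for the types $E_7$, $E_8$, and $b\le2u^\ell+5$ for all other types.
\item The exponents of $E_7(u)$, $E_8(u)$, $^2F_4(u)$ exceed $u^{48}$, $u^{80}$, $u^{10}$ respectively. If $u\ge32$, then $\exp(S)\ge u^{2\ell}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), see \cite{GMPS}, \cite[Lemma 1.3]{VGM} and \cite[Lemma 3.11]{GVZ}. Part (ii) is read off from the spectra; see \cite[Lemmas 3.5--3.9]{GVZ}.
\end{proof}

\begin{lemma}[{\cite[Lemma 3.1]{GVZ}}]\label{l:spec}
Let $q$ be any odd prime power. Put $d=1$ for $S_6(q)$ and $d=2$ for $O_7(q)$. The spectra of these groups consist of the divisors of
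$$(q^3\pm1)/2,\quad (q^2+1)(q\pm1)/2,\quad q^2-1,\quad p(q^2\pm1)/d,$$
of $9(q\pm1)/d$ if $p=3$, and of $25$ if $p=5$. One obtains $\omega(O_8^+(q))$ from $\omega(O_7(q))$ by adding the divisors of $(q^4-1)/4$.
\end{lemma}

The following notation is fixed for the rest of the paper. The sign $\varepsilon$ is defined by $q\equiv\varepsilon\pmod4$, and $\eta$ is a variable sign. Put
$$f_\eta=q^2+\eta q+1,\quad a_\eta=\frac{f_\eta}{(3,q-\eta)},\quad f_0=q^2+1,\quad a_0=\begin{cases}pf_0/2,&p>3,\\ f_0/2,&p=3.\end{cases}$$
The numbers $a_+,a_0,a_-$ lie in $\omega(L)$, and they are coprime to each other and to $6$. The symbols $+,0,-$ are called \emph{indices}. Let $Y_i=\pi(a_i)$, $Y=Y_+\cup Y_0\cup Y_-$ and $a_i^*=a_i/(a_i,m)$. Choose
$$r_+\in R_{3m}(p),\quad r_0\in R_{4m}(p),\quad r_-\in R_{6m}(p).$$
Then $r_i$ divides $a_i^*$ and does not divide $|\Out L|$. If $L=O_8^+(q)$, then $\gamma$ and $\sigma$ are the standard graph automorphisms of orders $2$ and $3$. They centralize $O_7(q)$ and $G_2(q)$ respectively. The \emph{field part} of $x\in\Aut L$ is its projection to $\langle\varphi\rangle$.

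\begin{lemma}\label{l:aut}
\begin{enumerate}
\item A prime $t>3$ adjacent to $r_i$ in $\Aut L$ is adjacent to it in $L$. In particular, $r_i$ is adjacent to no prime of $Y\setminus Y_i$, and no prime $t>3$ is adjacent or equal to both $r_+$ and $r_-$.
\item If $t\in Y_i$, $s\in Y_j$, $i\ne j$ and $t^as^b\in\omega(\Aut L)$, then $t^a$ or $s^b$ divides $m$.
\item Let $q\ge41$, and let $b\ge f_-/3$ or $b=a_i^*$. Then $b\ge547$ and $\exp(\Aut L)<b^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element of order $t$ outside $L$ is a field automorphism, and $r_i$ does not divide $|L(q^{1/t})|$.

(ii) The $m$th power of an element of this order lies in $L$.

(iii) Lemma \ref{l:spec} gives $\exp(\Aut L)\le12m\exp(L)<7q^9$. Also $f_-/3\ge547$ and $f_-/3>0.325q^2$, which settles the first case. Suppose that $\mu=(a_i,m)>1$. Then $\mu\ge5$ and $q\ge p^\mu$. If $p>3$, then $a_i^*>0.325q^2/\mu$ and $q>19\mu^2$. If $p=3$, then $a_i^*>q^2/(2\mu)$ and $q>8\mu^2$. The claim follows in both cases.
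\end{proof}

\begin{lemma}\label{l:pm}
Let $x\in\Aut L$ have order divisible by $r_\eta$.
\begin{enumerate}
\item If the field part of $x$ is nontrivial, then it has order $2$, $\eta=+$, $a_+\nmid|x|$, and $|x|$ divides $2(q^3-1)$ or $6f_+$.
\item If the field part of $x$ is trivial, then $|x|$ divides $q^3-\eta$, $2(q^3-\eta)$ or $3f_\eta$, according as the order of $x\hL$ is $1$, $2$ or $3$.
\item If $b_+,b_-\in\omega(\Aut L)$ are multiples of $r_+,r_-$ respectively, then $(b_+,b_-)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\langle x\rangle$ have order $(|x|,a_\eta)$. If $L=O_8^+(q)$, we may assume that $y\in G_2(q)$. The nontrivial eigenvalues of the odd-order preimage of $y$ on the natural module are $\xi^{\pm q^i}$, where $|\xi|=|y|$. So if $\varphi^j$ is the field part of $x$, then $p^j\equiv\pm q^i\pmod{|y|}$ for some $i$. Reducing modulo $r_\eta$, we get $m\mid2j$, and $m\mid j$ if $\eta=-$. If $p^j=\sqrt q$, then the sign in the congruence is $-$ modulo $r_+$, but it would be $+$ modulo a prime in $R_3(\sqrt q)$. Hence $|y|\ne a_+$ in this case.

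The group $T=C_{\hL}(y)$ is a maximal torus of exponent dividing $q^3-\eta$. If $x\in T\sigma^{\pm1}$, then $x^3$ lies in $C_T(\sigma)=C_{G_2(q)}(y)$, which has order $f_\eta$. This proves (ii), and (i) follows by applying (ii) to $x^2$. Part (iii) follows from (i) and (ii), because $3\nmid q+1$ when $q$ is a square.
\end{proof}

\begin{lemma}\label{l:zero}
Let $x\in\Aut L$ have order divisible by $r_0$.
\begin{enumerate}
\item If $p$ divides $|x|$, then $|x|$ divides $p(q^2+1)$.
\item If $L\ne O_8^+(q)$ or $(q^4-1)/2$ divides $|x|$, then $x\in\hL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\langle x\rangle$ have order $r_0$. Suppose first that $y$ is not regular, which is automatic if $L\ne O_8^+(q)$. For $L=O_8^+(q)$, the element $y$ then has nonzero fixed vectors on exactly one of the three $8$-dimensional modules. This module is preserved by $x$, and we take it to be the natural one. In all cases the nontrivial eigenvalues of $y$ are $\xi^{q^i}$, $0\le i\le3$, so the field part of $x$ is trivial. Thus $x$ is induced by a similarity $g$ with some multiplier $\mu$.

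If $p$ divides $|x|$, then $g$ commutes with a unipotent element having a single nontrivial Jordan block. So $\mu$ is a square, and we may take $g$ to be an isometry. Its order divides $q^2+1$ on the commutator space of $y$ and $2p$ on the fixed space of $y$, which gives (i). If $p\nmid|x|$ and $x\notin\hL$, then $g$ is an improper similarity and has the eigenvalues $\pm\sqrt\mu$. Hence $g^2/\mu\in SO_6^\pm(q)$ and $|x|\le(q^2+1)(q+1)$, which gives (ii).

Now let $y$ be regular. Then $C_{\hL}(y)$ has exponent dividing $q^2+1$, so $|x|\le6m(q^2+1)<(q^4-1)/2$. If $p$ divides $|x|$, then $p=3$ and $\langle x\rangle$ contains a graph-field automorphism of order $3$. The centralizer of $y$ in $\Aut{}^3D_4(q^{1/3})$ has order dividing $q^2+1$, so $|x|$ divides $3(q^2+1)$.
\end{proof}

\begin{lemma}\label{l:occur}
\begin{enumerate}
\item Let $\theta$ be an involution of $D$. Then $\omega(L.\langle\theta\rangle)$ contains $q^3\pm1$. It contains $2a$ for every odd $a\in\omega(L)$, unless $p=5$, $a=25$ and $\theta$ is diagonal.
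\item Let $q$ be any odd prime power. If $a\in\omega(\Inndiag O_8^\pm(q))$ is odd, then $2a$ lies in the same spectrum, unless $p=5$ and $a=25$. Also $(q^3+1)(q-1)\in\omega(\Inndiag O_8^-(q))$.
\item Let $L=O_8^+(q)$. Then $2(q^3-\varepsilon)\in\omega(L.D)$. The group $\hL$ has an element of order $(q^4-1)/2$ whose preimages in the algebraic spin group have order divisible by $q^4-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The odd orders in $O_8^+(q)$ that do not occur in $O_7(q)$ divide the even number $(q^4-1)/4$. For diagonal $\theta$, it therefore suffices to inspect the spectra of $PGSp_6(q)$ and $SO_7(q)$. Otherwise we may assume that $\theta=\gamma$, so that $L.\langle\theta\rangle\ge O_7(q)\times\langle\gamma\rangle$. An element of order $q^3-\varepsilon$ is given by the sum of an element of this order in $SO_6^\varepsilon(q)$ and a suitable reflection of a plane.

(ii) The connected centralizer of a nontrivial semisimple element of odd order has a central torus of order divisible by some $q^k\pm1$, hence a central involution. For unipotent elements, use the subgroup $O_7(q)$. Next, an element of $\mathbb F_{q^6}^\times$ of order $(q^3+1)(q-1)$ is a similarity of the $6$-space of minus type, and its multiplier $\mu$ generates $\mathbb F_q^\times$. Its sum with $\operatorname{diag}(\mu,1)$ has the required order modulo scalars.

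(iii) The $6$-space of type $\varepsilon$ has a similarity $g$ with multiplier $\mu$ such that $|g^2/\mu|=q^3-\varepsilon$. For $\varepsilon=-$, take the one above. For $\varepsilon=+$, take one with eigenvalues $\xi$ and $\mu\xi^{-1}$, where $\xi^2/\mu$ generates $\mathbb F_{q^3}^\times$. Adding an improper similarity of a plane with multiplier $\mu$, we get an element of order $2(q^3-\varepsilon)$. For the last assertion, take a Singer cycle of $GL_4(q)\le SO_8^+(q)$.
\end{proof}

If $p=5$, the elements of order $25$ of $L$ are regular unipotent. We will use that their centralizers in $\hL$ are $5$-groups.

\section{Restrictions on the group $G$}

From now on $\omega(L)\subseteq\omega(G)\subseteq\omega(\Aut L)$, and adjacency refers to $G$ unless another group is named. The primes $r_+,r_0,r_-$ are pairwise nonadjacent. By Lemma \ref{l:gen}(i), two of them divide the order of one chief factor $S$ of $G$, which is then a nonabelian simple group. Put $K=C_G(S)$, so that
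$$S\le\G=G/K\le\Aut S.$$
We do not yet know that $K$ is solvable.

\begin{lemma}\label{l:str}
\begin{enumerate}
\item A prime dividing the order of a nonabelian composition factor of $K$ is adjacent or equal to every odd prime of $\pi(S)$.
\item If $t\in Y_i\cap\pi(K)$ and $s\in Y_j\cap\pi(K)$, where $i\ne j$, then $\exp_t(K)\exp_s(K)\in\omega(K)$.
\item There are at least two indices $i$ with $a_i^*\in\omega(\G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the prime $t$ in question divides the order of a nonabelian minimal normal subgroup $N\le K$ of $G$. Suppose that an odd prime $s\in\pi(S)$, $s\neq t$, is not adjacent to $t$. Then $C_G(N)\le K$. By the Schreier conjecture, the kernel of the action of $G$ on the simple factors of $N$ also lies in $K$. So $N$ is not simple, and $s\nmid|N|$. A Sylow $s$-subgroup of $G$ normalizes a Sylow $t$-subgroup of $N$, and hence it is cyclic. By Lemma \ref{l:gen}(ii), an element of order $s$ lies outside $K$. It therefore moves a simple factor of $N$ and centralizes a diagonal copy of this factor, a contradiction.

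(ii) By (i), the group $K$ is $Y$-solvable. Let $l$ be the third index. If $r_l\nmid|K|$, then an element of order $r_l$ acts fixed-point-freely on a Hall $\{t,s\}$-subgroup of $K$, and this subgroup is nilpotent by Thompson's theorem. Suppose that $r_l$ divides $|K|$. The same argument applied to $t$ and $r_l$ shows that $r_j$ divides $|K|$. Then a Hall $\{t,r_j,r_l\}$-subgroup of $K$ contradicts Lemma \ref{l:gen}(i).

(iii) By (ii) and Lemma \ref{l:aut}(ii), the $Y_i$-part of $\exp(K)$ divides $m$ for at least two indices $i$.
\end{proof}

If $q\le37$, then $\pi(G)=\pi(L)$, and the numbers $a_i^*=a_i$ are as follows.
$$\begin{array}{|c|c|c|c||c|c|c|c|}\hline
q&a_+&a_0&a_-&q&a_+&a_0&a_-\\ \hline
5&31&5\cdot13&7&23&7\cdot79&23\cdot5\cdot53&13^2\\
7&19&7\cdot5^2&43&25&7\cdot31&5\cdot313&601\\
9&7\cdot13&41&73&27&757&5\cdot73&19\cdot37\\
11&7\cdot19&11\cdot61&37&29&13\cdot67&29\cdot421&271\\
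13&61&13\cdot5\cdot17&157&31&331&31\cdot13\cdot37&7^2\cdot19\\
17&307&17\cdot5\cdot29&7\cdot13&37&7\cdot67&37\cdot5\cdot137&31\cdot43\\
19&127&19\cdot181&7^3&&&&\\ \hline
\end{array}$$

\begin{lemma}\label{l:lie}
The group $S$ is of Lie type. It is not the Tits group, it is not of type $E_7$ or $E_8$, and its Schur multiplier is not exceptional.
\end{lemma}

\begin{proof}
Let $a_i^*,a_j^*\in\omega(\G)$, with $r_i>r_j$. Suppose that $S=Alt_n$. Every prime $t$ dividing $a_i^*$ is nonadjacent to $r_j$, so $t+r_i>t+r_j>n$. Hence $a_i^*=r_i\le n$. If $q\ge41$, then $n\ge547$ and $2^{n-1}\le\exp(S)<n^6$, which is false. If $q\le37$, then $n\ge19$ by the table, while one of $11,13,17$ is missing from $\pi(L)$.

Suppose that $S$ is sporadic, or the Tits group, or has an exceptional multiplier. By \cite{Atlas}, we have $a_i^*,a_j^*\le119$, so $q\le9$. None of these groups has an automorphism of order $65$, $73$ or $91$, and none has order divisible by $19\cdot43$. Thus $q=5$ and $31\in\pi(S)$. But then $11$ or $19$ lies in $\pi(S)\setminus\pi(L)$.

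Finally, let $S$ be $E_7(u)$ or $E_8(u)$. Then $|\pi(S)|\ge12$, so $q\ge41$. Lemmas \ref{l:coset} and \ref{l:bounds} give $547\le a_i^*\le3u^\ell$. In particular, $S\ne E_7(2)$, and $\exp(S)>(a_i^*)^6$. This contradicts Lemma \ref{l:aut}(iii).
\end{proof}

Let $S$ be defined over a field of order $u$ and characteristic $v$. If $S$ is classical, let $R^*$ be the set of primes greater than $3$ that divide $|S|$ but not the order of any proper parabolic subgroup. For $S={}^3D_4(u)$, $F_4(u)$, $E_6^\tau(u)$, let $R^*$ be $R_{12}(u)$, $R_8(u)$, $R_9(\tau u)$ respectively. For the other types, let $R^*=\varnothing$. In every case the primes of $R^*$ are pairwise adjacent in $S$ (cf. \cite[Lemma 3.8]{Vas15}).

\begin{lemma}\label{l:k}
Let $t\in\pi(K)$, $t>3$, and let $t\ne v$ if $S$ is classical. Suppose that $t$ is neither equal nor adjacent to some $r_\eta\in\pi(S)$. Then $t$ is adjacent to every $s\in\pi(S)\setminus(R^*\cup\{2,3,t\})$, unless $S=L_2(v)$ and $s=v$.
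\end{lemma}

\begin{proof}
Take $V$ and $\widetilde S=M/C_M(V)$ as in Lemma \ref{l:red}. It suffices to find an element of $\widetilde S$ of order $s$ that fixes a nonzero vector. By Lemma \ref{l:fix}(i), we may assume that the Sylow $s$-subgroups of $\widetilde S$ are cyclic. Then $s\ne v$ and $s\nmid|Z(\widetilde S)|$.

If $t=v$, then either $s$ is adjacent to $v$ in $S$, or $s$ divides the order of a subgroup $G_2(u)$ or $F_4(u)$, and Lemma \ref{l:tz}(ii) applies. Let $t\ne v$. Lemma \ref{l:tz}(i) covers the groups listed there. Via a subgroup $^3D_4(u)$, it also covers $s\in R_{12}(u)$ in $F_4(u)$ and $E_6^\tau(u)$.

In the remaining cases an element of order $s$ acts nontrivially on the unipotent radical of a parabolic subgroup. Lemma \ref{l:fix}(ii) applies unless $v=2$ and $s$ is a Fermat prime. In that case the order of $u$ modulo $s$ is a power of $2$, and such an element acts nontrivially on the center of the radical of a suitable parabolic subgroup. Namely, take the stabilizer of a maximal totally isotropic subspace in a unitary group, the stabilizer of a singular point in the other classical groups, and the subgroup with Levi factor of type $D_5$ or $^2D_4$ in $E_6^\tau(u)$.
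\end{proof}

\begin{lemma}\label{l:yk}
We have $Y\cap\pi(K)\subseteq\{v\}$. If $S$ is exceptional, then $Y\cap\pi(K)=\varnothing$.
\end{lemma}

\begin{proof}
Let $t\in Y_l\cap\pi(K)$ be a counterexample, and let $i,j$ be the other indices. By Lemmas \ref{l:str}(ii) and \ref{l:gen}(i), the primes $r_i$ and $r_j$ divide $|S|$ but not $|K|$. At most one of them lies in $R^*$. So Lemma \ref{l:k} shows that $S=L_2(v)$ and, say, $r_i=v$. The same reasoning shows that $Y_i$ contains no counterexample. Hence $a_i\in\omega(\G)$, and $v=a_i=f_i/\alpha$ with $\alpha\le3$.

By Lemma \ref{l:str}(iii), there is an index $h\ne i$ such that $a_h^*$ divides $v\pm1$. The table excludes this for $q=5$. For $q\ge7$, the number $(a_h^*,f_h)$ exceeds $2q+3$. But it divides $f_i-f_h\pm\alpha$, which is nonzero and at most $2q+3$ in absolute value.
\end{proof}

\begin{lemma}\label{l:small}
If $q\le37$, then $S$ is one of $S_6(q)$, $O_7(q)$, $O_8^+(q)$.
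\end{lemma}

\begin{proof}
We have $Y\subseteq\pi(\Aut S)$ and $\pi(S)\subseteq\pi(L)$. Hence the largest prime of $\pi(S)$ is the largest prime in the row of $q$ in the table. The simple groups with a given largest prime below $1000$ are listed in \cite[Tables 1 and 3]{Zav}. Apart from the three required groups, the only groups of Lie type that satisfy both inclusions are $L_3(q^2)$ and, for $q=9,25$, the group $F_4(\sqrt q)$. In the former, $r_+$ and $r_-$ are adjacent. The latter has no automorphism of order $a_+$, contrary to Lemma \ref{l:yk}.
\end{proof}

Until the end of Section \ref{s:ex}, we assume that $q\ge41$. Thus $a_i\ge547$ and $a_i>0.325q^2$ for all $i$.

\begin{lemma}\label{l:field}
\begin{enumerate}
\item If $x\in\G$ has order $b\ge f_-/3$ and $(b,6)=1$, then $x\in\hS$. In particular, $a_i\in\omega(\hS)$ whenever $Y_i\cap\pi(K)=\varnothing$.
\item All three primes $r_+,r_0,r_-$ divide $|S|$.
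\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $x\hS$ contains a field automorphism of order $d\ge5$. Put $z=u^{\ell/d}$. Lemmas \ref{l:coset} and \ref{l:bounds} give $547\le b\le d(2z+5)$. This implies $z^d\ge2d^3(2z+5)^3$; the tightest case is $d=5$, where $z\ge53$. Hence $\exp(S)\ge z^{2d}/4\ge b^6$, contrary to Lemma \ref{l:aut}(iii).

(ii) Suppose that $r_i\nmid|S|$. Then $\G$ contains a field automorphism of order $r_i$, so $r_i$ is adjacent to all primes dividing $|S(u^{1/r_i})|$, including $v$. For $j\ne i$, it follows from (i) and Lemma \ref{l:yk} that the primes of $Y_j$ divide $|S|$ but not $|S(u^{1/r_i})|$. They are therefore congruent to $1$ modulo $r_i$. If $i\ne0$, then $r_i$ divides $f_0/2-1$. If $i=0$, then $r_0$ divides $f_\eta-1$, where $\eta$ is chosen so that $3\nmid q-\eta$. Both conclusions are false.
\end{proof}

\section{The case of classical groups}\label{s:cl}

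In this section $S$ is classical.

\begin{lemma}\label{l:def}
If $v=p$, then $S$ is one of $S_6(q)$, $O_7(q)$, $O_8^+(q)$.
\end{lemma}

\begin{proof}
Let $u=p^k$, and let $J$ be the set of those $j$ for which the $j$th cyclotomic polynomial divides the order polynomial of $S$. Suppose that $j\in J$ and $jk\ge4m$. A prime in $R_{jk}(p)$ does not divide $|\Out L|$, so it divides $|L|$, and $jk$ is $4m$ or $6m$. Both values occur, since $r_0,r_-\in\pi(S)$. Hence the two largest elements of $J$ are in the ratio $3:2$. Besides the required groups, this leaves $L_3(q^2)$ and $U_4(q)$. But $r_+r_-\in\omega(L_3(q^2))$ and $r_+\notin\pi(U_4(q))$.
\end{proof}

We now assume that $v\ne p$ and derive a contradiction. If $S=L_n^\tau(u)$ with $n\ge3$, we say that $S$ has \emph{type A}, put $g=u-\tau$, and call $u^k-\tau^k$ the \emph{block} of size $k$. Otherwise $S$ is $S_{2n}(u)$ (including $L_2(u)$), $O_{2n+1}(u)$ or $O_{2n}^\pm(u)$. Then we put $g=(2,u-1)$, and the blocks of size $k$ are $u^k\pm1$.

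For $t\in\pi(S)$ with $t\nmid6v$, let $N(t)$ be the block of least size divisible by $t$. This size is denoted by $\nu(t)$ and called the size of $t$; we also put $\nu(v)=0$. The primes with the same $N(t)$ form a \emph{class}. The following facts are contained in \cite{But08, But10, VV}.
\begin{enumerate}
\item[(B1)] Every element order of $\hS$ coprime to $6v$ divides the least common multiple of some blocks whose sizes add up to $n$. The least common multiple of two blocks whose sizes add up to less than $n$ lies in $\omega(S)$.
\item[(B2)] $N(t)/(dg)\in\omega(S)$, where $d=1$ if $\nu(t)<n$, and $d=(g,N(t)/g)$ if $\nu(t)=n$. In type A, the last number equals $(n,u-\tau)$.
\item[(B3)] The primes $t\nmid 6v$ not adjacent to $v$ in $S$ have size at least $n-1$. For $O_{2n}^-(u)$ with $n$ even, they form three classes, of sizes $n,n-1,n-1$. For the other groups they form at most two classes, which have the largest sizes.
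\end{enumerate}

Put $b_i=a_i/(a_i,p,m)$. So $b_i=a_i$, except that the factor $p$ is removed from $a_0$ when $p$ divides $m$. If $t\in\pi(b_i)$, then $(b_i)_t>(m)_t$. Also
\begin{equation}\label{e:b}
b_\pm>13(q+1),\qquad b_0>(q+1)\max\{40,(q-1)/2\}.
\end{equation}

\begin{lemma}\label{l:label}
The indices can be named $i,j,l$ so that the following hold.
\begin{enumerate}
\item For $h\in\{i,j\}$, we have $v\notin Y_h$, and $b_h$ is coprime to $g$ and divides $N(r_h)$.
\item $\nu(r_i)\ge\nu(r_j)$, and if this inequality is strict, then $\nu(r_j)\ge\nu(r_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\nu(r_i)\ge\nu(r_j)\ge\nu(r_l)$. Suppose first that $S=O_{2n}^-(u)$ and these sizes are $n,n-1,n-1$. Every prime of size $1$ is adjacent to both $r_j$ and $r_l$, so it is not in $Y$. By Lemmas \ref{l:yk}, \ref{l:field} and (B1), every index $h$ with $v\notin Y_h$ satisfies (i), and we take two such indices.

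In the other cases $r_l$ is equal or adjacent to $v$, by (B3). In type A, it is also equal or adjacent to every prime of size $1$. So $a_i$ and $a_j$ are coprime to $gv$ and lie in $\omega(\hS)$. Let $h\in\{i,j\}$ and $t\in Y_h$. Since $t$ is not adjacent to $r_l$, (B1) and (B3) give $\nu(t)+\nu(r_h)\ge n$, with equality only if $\nu(r_h)=\nu(r_l)$. If the inequality is strict for all $t\in Y_h$, then $a_h$ divides $N(r_h)$ by (B1).

There are at most two classes of each size. So it remains to consider $h=j$ when $\nu(r_j)=\nu(r_l)$, and then $j$ and $l$ play symmetric roles. If this size is $n/2$, then $Y_j$ lies in the class of $r_j$, and $a_j$ divides $N(r_j)$. Let it be greater than $n/2$, and suppose that $b_j\nmid N(r_j)$ and $b_l\nmid N(r_l)$. By (B1), there are $t\in\pi(b_j)$ and $s\in\pi(b_l)$ such that $(b_j)_t$ and $(b_l)_s$ divide blocks of size less than $n/2$. Their product lies in $\omega(S)$, contrary to Lemma \ref{l:aut}(ii).
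\end{proof}

Put $N_1=N(r_i)$, $N_2=N(r_j)$, $n_1=\nu(r_i)$, $n_2=\nu(r_j)$, and
$$k=n_1-n_2,\qquad\beta=N_1-u^kN_2.$$
Then $\beta=\pm u^k\pm1$ is a nonzero multiple of $g$. If $k=0$, we may assume that $i\ne0$.

\begin{lemma}\label{l:top}
$i=0$.
\end{lemma}

\begin{proof}
Suppose that $i=\eta$. With $d$ as in (B2), the number $T=N_1/(dg)$ lies in $\omega(S)$ and is a multiple of $a_\eta$. By Lemma \ref{l:pm}, either $T$ divides $2(q^3-\eta)$, and we put $\lambda=2$, or $T=3f_\eta$, and we put $\lambda=3$. So $x=\lambda(q^3-\eta)/T$ is an integer. Put $\rho=2\eta$ if $j=-\eta$, and $\rho=q+\eta$ if $j=0$. Then $b_j$ divides both $q^3-\eta+\rho$ and $N_2/g$. Since $xN_1/g=\lambda d(q^3-\eta)$, it follows that
$$b_j\quad\text{divides}\quad z=x\beta/g+\lambda d\rho.$$

We show that $|z|<b_j$. From $N_1\ge u^k(N_2-2)$ and $N_2\ge gb_j\ge db_j$, we get
$$|x\beta/g|=\frac{\lambda d(q^3-\eta)|\beta|}{N_1}\le\lambda(1+u^{-k})\frac{q^3-\eta}{b_j-2}.$$
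Here $\lambda(1+u^{-k})\le4$ unless $\lambda=3$ and $u^k\le2$; in that case $x=q-\eta$ and $|\beta|\le3$. Hence $|x\beta/g|$ is less than $12.1(q+1)$ if $j=-\eta$, and less than $8.1(q+1)$ if $j=0$. Next, if $d\ge7$, then $u\ge7$ and $n_1=n\ge d$, so $T\ge(7^d-1)/(8d)$. Comparing this with $T\le2(q^3+1)$ or $T=3f_\eta$, we see that always $\lambda d\le\max\{18,q/3\}$. Now \eqref{e:b} gives $|z|<b_j$. Thus $z=0$, which means that
\begin{equation}\label{e:z}
-\rho N_1=(q^3-\eta)\beta,\qquad-\rho u^kN_2=(q^3-\eta+\rho)\beta.
\end{equation}

Let $j=0$. Then $-(q+\eta)u^kN_2=q(q^2+1)\beta$. So $(q+\eta)/2$ divides $\beta$, and $u^k\ge19$. As $(u,\beta)=1$, the number $u^k$ divides $q(q^2+1)$. This is impossible, because $v\ne p$ and $v\notin Y_0$.

Thus $j=-\eta$, and \eqref{e:z} becomes
\begin{equation}\label{e:z2}
2N_1=(q^3-\eta)|\beta|,\qquad2u^kN_2=(q^3+\eta)|\beta|.
\end{equation}
If $k=0$, then $|\beta|=2$ and $u^{n_1}=q^3$, contrary to $v\ne p$. So $k>0$, and $v$ divides $q^3+\eta$. In particular, $v\notin Y_0$ and $a_0\in\omega(\hS)$. Also $q^3\le3u^n$, so $n\ge15$ if $u=2$.

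Suppose that $S$ has at least four classes of size greater than $n/2$. Only two of them meet $\pi(N_1N_2)$, and at most one meets $Y_0$, by (B1). By \eqref{e:z2}, one of them is disjoint from $\pi(L)$. Let it be $R_e(u)$, of size $\nu$. Then $k_e(u)$ divides $m$. Hence $m\ge11$, $m>\nu$ and, by Lemma \ref{l:zs}, $m>u^{\phi(\nu)/2}$. Since $\nu/\phi(\nu)<\sqrt m$, we obtain
$$27^m\le q^3<3u^{2\nu}<3m^{4\sqrt m},$$
which is false for $m\ge11$. So there are at most three such classes.

If $S$ is not of type A, then $n\le4$ or $S=O_{12}^+(u)$. The pair $(n_1,n_2)$ is then $(4,3)$, $(5,4)$ or $(5,3)$. By \eqref{e:z2}, the number $\beta$ divides $2(N_1,N_2)$, which is at most $4$ if $k=1$, and at most $2(u+1)$ if $k=2$. Hence $u\le5$ and $a_j\le313$, a contradiction.

Thus $S$ has type A and $n\le6$. Since $r_0\ne v$, we have $n\ge5$. The sizes of $r_i,r_j,r_l$ are $5$, $4$ and at most $3$ if $n=5$, and they are $6,5,4$ or $5,4,3$ if $n=6$. Let $r_h$ have size $4$. Every prime of size at most $2$, and also $v$, lies outside $Y_h$, so $a_h$ divides $u^2+1$. This gives $u>23$ and $q<1.8u$. But $q^3+1\ge2(u^5-1)/(u+1)$ by \eqref{e:z2}, a contradiction.
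\end{proof}

By Lemma \ref{l:top}, we have $i=0$, $j=\eta$, $l=-\eta$ and $k>0$.

\begin{lemma}\label{l:uk}
Either $u^k\le9$, or $S$ has type A, $n\ge6$ is even and $n_2=n-1$.
\end{lemma}

\begin{proof}
Call a number \emph{common} if it divides two element orders of $S$ that are multiples of $r_+$ and $r_-$ respectively. By Lemma \ref{l:pm}(iii), a common number is at most $4$. Recall that $\nu(r_l)\le n_2\le n-k$.

Suppose that $S$ is not of type A. If $n_2=n-1$, then one of $(u\pm1)/g$ is common, so $u\le9$. If $n_2=n-2$, then $u+1$ is common, so $u\le3$. If $n_2\le n-3$, then $u^2+1$ is common, which is impossible.

Let $S$ have type A. If $n_2\le n-2$, then $u+1$ is common, so $u\le3$. If $n_2\le n-3$, then $u^2-1$ is common, so $u=2$. If $n_2\le n-4$, then $5$ is common, which is impossible. Finally, let $n_2=n-1$. Then $(u-\tau)/(n,u-\tau)$ is common. For $n\le4$ this yields $u\le17$ and $a_\eta\le307$, which is false. For odd $n\ge5$, the number $u+\tau$ is common, so $u\le5$.
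\end{proof}

\begin{lemma}\label{l:cross}
The case $v\ne p$ is impossible.
\end{lemma}

\begin{proof}
The number $T=N_2/g$ lies in $\omega(S)$ and is a multiple of $a_\eta$. Let $\lambda$ be the least positive integer such that $x=\lambda(q^3-\eta)/T$ is an integer. By Lemma \ref{l:pm}, there are two possibilities: $\lambda\le2$, $\lambda\mid T$ and $x\le3(q+1)$; or $\lambda=3$, $T=3f_\eta$ and $x\le q+1$. Modulo $b_0$ we have $u^kT\equiv-\beta/g$ and $q^3-\eta\equiv-(q+\eta)$. Hence
$$b_0\quad\text{divides}\quad z=x\beta/g-\lambda u^k(q+\eta).$$
We claim that $|z|<b_0$ and $|\beta|<(q-1)/2$. If $u^k\le9$, then $|\beta|\le10$ and $|z|\le35(q+1)$, so the claim follows from \eqref{e:b}. Otherwise Lemma \ref{l:uk} shows that $k=1$, $u\ge11$, $|\beta|=g$, and $T$ is odd and greater than $0.9u^4$. If $\lambda=1$, then $q^3+1>0.9u^4$ and $|z|\le(u+3)(q+1)$. If $\lambda=3$, then $q+1>0.54u^2$ and $|z|\le(3u+1)(q+1)$. In both cases the claim again follows from \eqref{e:b}.

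Thus $z=0$. This gives $(q+\eta)N_1=q(q^2+1)\beta$, so $(q+\eta)/2$ divides $\beta$, a contradiction.
\end{proof}

\section{The case of exceptional groups}\label{s:ex}

Suppose that $S$ is exceptional. By Lemmas \ref{l:yk} and \ref{l:field}, all three numbers $a_i$ lie in $\omega(S)$. If one of $r_+,r_-$ lies in $R^*$, let it be $r_\eta$; otherwise $\eta$ is arbitrary. By Lemma \ref{l:k}, every prime $t>3$ dividing $|K|$ is adjacent to $r_{-\eta}$, so it divides $q+\eta$. Applying Lemma \ref{l:field}(i) to the orders $ta_\eta$ and $tf_0/2$, we conclude:
\begin{equation}\label{e:bridge}
\text{every prime $t>3$ dividing $q-\eta$ is adjacent in $S$ to both $r_\eta$ and $r_0$.}
\end{equation}

\begin{lemma}
$S\ne{}^2B_2(u)$, $^2G_2(u)$, $G_2(u)$, $^2F_4(u)$, $^3D_4(u)$.
\end{lemma}

\begin{proof}
For the first four types $R^*=\varnothing$, so \eqref{e:bridge} holds for both signs. Since $q>17$, the number $q^2-1$ has a prime divisor $t>3$. For the first three types, the relation of being adjacent or equal in $S$ is transitive on primes greater than $3$, which contradicts \eqref{e:bridge}.

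Let $S={}^2F_4(u)$. Then \eqref{e:bridge} is possible only if $t\mid u-1$, $r_i\mid u+1$ and $r_j\mid u^2+1$ for some indices $i,j$. The primes dividing $u-1$ are adjacent to $r_j$, so $a_i$ divides $u+1$. Hence $\exp(S)>u^{10}>a_i^6$, contrary to Lemma \ref{l:aut}(iii).

Let $S={}^3D_4(u)$. Each of $R_3(u)$, $R_6(u)$, $R_{12}(u)$ contains one of the primes $r_i$. The primes dividing $v(u^2-1)$ are adjacent to the first two of these, so some $a_i$ divides $u^2-u+1$. Thus $u>23$ and $q<1.8u$. As $(u^2\pm u+1)(u^2-1)\in\omega(S)$, Lemma \ref{l:pm}(iii) shows that $r_+$ or $r_-$ lies in $R_{12}(u)$. Then $u^4-u^2+1\le q^3+1$ by Lemma \ref{l:pm}, a contradiction.
\end{proof}

\begin{lemma}
$S\ne F_4(u)$, $E_6^\tau(u)$.
\end{lemma}

\begin{proof}
Consider the five sets $R_e(u)$, $e=3,4,6,8,12$, for $F_4(u)$, and $R_e(\tau u)$, $e=4,5,8,9,12$, for $E_6^\tau(u)$. Primes from different sets are nonadjacent in $S$, so two of the sets are disjoint from $Y$. Let $Z$ be the product of the corresponding two numbers $k_e$. For a prime in any of the five sets, its neighbours in $S$ greater than $3$ are pairwise adjacent. By \eqref{e:bridge}, the number $Z$ is coprime to $q-\eta$, and so it divides $m(q+\eta)$. Since $(Z,6)=1$ and $q\ge3^m$, we obtain $Z<q^{6/5}$.

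Let $S=F_4(u)$. There are three numbers $a_i\ge547$ in $\omega(S)$, which forces $u\ge7$. Lemma \ref{l:bounds} gives $q<2.5u^2$. Hence
$$u^4/7<(u^2+1)(u^2-u+1)/6\le Z<3.01u^{12/5},$$
which is false for $u\ge7$.

Let $S=E_6^\tau(u)$. Then $u\ge3$ and $q<2.5u^3$, so $Z<3.01u^{18/5}$. On the other hand, $Z\ge5\cdot41$ if $u=3$, $Z\ge17\cdot41$ if $u=4$, and $Z>u^6/12$ if $u\ge5$. Each of these is a contradiction.
\end{proof}

Together with Lemmas \ref{l:lie}, \ref{l:small}, \ref{l:def} and \ref{l:cross}, this shows that $S$ is one of $S_6(q)$, $O_7(q)$, $O_8^+(q)$ for every odd $q>3$. The order of a nonabelian simple group has a prime divisor greater than $3$, so $K$ is solvable by Lemmas \ref{l:str}(i) and \ref{l:aut}(i). Theorem \ref{t:3} is proved.

\section{The solvable radical}

We keep the notation $S$, $K$, $\G$, and $q>3$ is again an arbitrary odd prime power. We say that $S$ \emph{centralizes} a chief factor $V$ of $G$ lying in $K$ if $C_G(V)\nleqslant K$. In this case $V$ is a $2$-group. Indeed, if $V$ is a $t$-group with $t$ odd, choose $\eta$ with $t\nmid q^3-\eta$; then $t(q^3-\eta)/2\in\omega(G)$, contrary to Lemma \ref{l:pm}.

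\begin{lemma}\label{l:mod}
The group $S$ has a Frobenius subgroup with kernel of order $q^3$ and cyclic complement of order $(q^3-1)_{2'}$. Let $V$ be a faithful $\mathbb F_tS$-module, and let $H$ be an extension of $V$ by $S$.
\begin{enumerate}
\item If $t\ne p$, then $t(q^3-1)/2\in\omega(H)$.
\item If $t=2$ and $y\in S$ has order $a_+$, then $\dim C_V(y)\ge3$.
\item If $t=2$ and $p=5$, then $50\in\omega(H)$.
\item If $t=p$, then $p(p+1)r_0$ or $2pa_\varepsilon$ lies in $\omega(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $O_7(q)\le O_8^+(q)$, we may assume that $S\ne O_8^+(q)$. We extend scalars and use Lemma \ref{l:fix}(iii).

(i), (ii) The group $S_6(q)$ contains a Borel subgroup of $L_2(q^3)$, which is a Frobenius group with complement of order $(q^3-1)/2$. At least $(q^3-1)/2$ nontrivial characters of its kernel occur in $V$. For $q=5$ all of them occur when $t=2$, because their set is closed under squaring. Counting the orbits of $y$ on these characters gives (ii).

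In $O_7(q)$, let $Q$ be the unipotent radical of the stabilizer of a totally singular $3$-space, and let $x$ be the square of a Singer cycle of the Levi factor $GL_3(q)$ of $SO_7(q)$. Let $W\ne0$ be an eigenspace for a nontrivial character of $Z(Q)=Q'$. Its stabilizer in $\langle x\rangle$ is either trivial or generated by an involution $z$ with $[Q,z]=Q$. Such an involution is not scalar on $W$, so $1+z\ne0$ on $W$, and (i) follows. Also $\dim W\ge p$, which gives (ii). The subgroup $Z(Q)$ and the odd part of $x$ generate the required Frobenius group.

(iii) Let $P$ be the maximal parabolic subgroup with abelian unipotent radical $Q$, and let $\chi$ be a nontrivial character of $Q$ occurring in $V$. We regard $\chi$ as a quadratic form on a $3$-space if $S=S_6(q)$, and as a vector of an orthogonal $5$-space if $S=O_7(q)$. In the first case, choose $e\ne0$ with $\chi(e)=0$. In the second, choose a singular vector $e$ orthogonal but not proportional to $\chi$. The regular unipotent elements $x\in P$ that fix $\langle e\rangle$ generate a group which does not fix $\chi$, so one of them moves $\chi$. Its fifth power lies in the root subgroup of $Q$ determined by $e$, on which $\chi$ is trivial. If $w$ is a $\chi$-eigenvector, then $w+wx+\dots+wx^4$ is a nonzero vector fixed by $x$, and $|x|=25$.

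(iv) Let $\varpi$ be the minuscule weight. By Steinberg's tensor product theorem and Premet's theorem \cite{Pre}, an irreducible module for the simply connected group has all the weights $(\sum_{i\in I}\pm p^i)\varpi$ for some finite set $I$. Here $|I|$ is even, since the center acts trivially. So some weight of $V$ is a multiple of $(p+1)\varpi$, and some is a multiple of $4\varpi$. In $S_6(q)$, the product of elements of orders $r_0$ and $p+1$ from the factors of $Sp_4(q)\circ Sp_2(q)$ therefore fixes a nonzero vector. In $O_7(q)$, the same holds for the product of an element of $SL_3^\varepsilon(q)$ of order $a_\varepsilon$ and the central involution of $\Omega_6^\varepsilon(q)$.
\end{proof}

The weights in (iv) also show that an element of order $r_0$ fixes a nonzero vector in every $Sp_6(q)$-module of characteristic $p$. From now on $\omega(G)=\omega(A)$, where $L\le A\le\Aut L$. By Lemmas \ref{l:pm} and \ref{l:occur}(i), for either sign $\eta$,
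\begin{equation}\label{e:even}
q^3-\eta\in\omega(A)\quad\text{if and only if}\quad|X_0|\text{ is even}.
\end{equation}

\begin{lemma}\label{l:first}
Let $K\ne1$, and let $V=K/K_1$ be a chief factor of $G$. Then $V$ is a $2$-group and $|X_0|$ is even. If $p=5$, then $50\in\omega(A)$.
\end{lemma}

\begin{proof}
If $S$ centralizes $V$, then $V$ is a $2$-group and $2a\in\omega(G)$ for all odd $a\in\omega(S)$. In particular, $q^3+\varepsilon\in\omega(A)$. Otherwise Lemma \ref{l:mod} applies. By Lemmas \ref{l:pm} and \ref{l:zero}, its parts (i) and (iv) force $t=2$ and $q^3-1\in\omega(A)$. It remains to use \eqref{e:even} and Lemma \ref{l:mod}(iii).
\end{proof}

Thus $K=1$ in all cases of Theorem \ref{t:1}(ii), except possibly when $L=O_8^+(q)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $X_0\simeq Sym_3$ or $Sym_4$;
\item[(b)] $p=5$ and $c=100\notin\omega(A)$.
\end{enumerate}
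We assume (a) or (b) in the next two lemmas. Then we may suppose that $\sigma\in A$. Choose $\kappa\in\{+,-\}$ with $3\nmid q-\kappa$, taking $\kappa=-$ if $p=3$, and put $s=r_\kappa$. Then $3s\in\omega(G)$, while $6s\notin\omega(G)$ by Lemma \ref{l:pm}.

\begin{lemma}\label{l:two}
$K$ is a $2$-group.
\end{lemma}

\begin{proof}
Otherwise, let $K_1=O^2(K)$, and let $V=K_1/K_2$ be a chief factor of $G$. It is a $t$-group with $t$ odd, and $S$ does not centralize it. Subgroups of $S$ of odd order lift to $G/K_1$.

\emph{Case $t\ne p$.} The Frobenius group of Lemma \ref{l:mod} gives $t(q^3-1)_{2'}\in\omega(G)$. By Lemma \ref{l:pm}, we have $t=3$ and $q-1$ is a power of $2$. So $q=p$ and $3\mid q+1$.

Suppose that $S$ contains $O_7(q)$. Let $Q$ be its abelian unipotent radical of order $q^5$, and let $y$ be an element of order $r_0$ normalizing $Q$. Every $\Omega_5(q)$-orbit of nontrivial characters of $Q$ contains a character that is trivial on $C_Q(y)$, and $y$ moves this character. So $y$ and $C_Q(y)$ fix a common nonzero vector of $V$. Then $3pr_0\in\omega(G)$, contrary to Lemma \ref{l:zero}.

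Let $S=S_6(q)$. An element $y$ of order $a_+$ fixes a nonzero vector of $V$, and $6a_+\notin\omega(G)$. So the Sylow $2$-subgroups of $C_{G/K_1}(y)$ are cyclic or generalized quaternion. By Lemma \ref{l:mod}(ii), the group $S$ centralizes all chief factors in $K/K_1$. Hence $Sp_6(q)$, and with it $SL_2(q^3)$, acts nontrivially on $V$. A Sylow $3$-subgroup $P$ of $SL_2(q^3)$ is a cyclic TI-subgroup of order $3(q+1)_3$. Over an algebraically closed field of characteristic $3$, the indecomposable modules of its normalizer have dimension at most $2|P|$, while the nontrivial irreducible modules of $SL_2(q^3)$ have dimension at least $(q^3-1)/2$. By the Green correspondence, $V$ has a free $P$-summand, so $3|P|\in\omega(G)$. But a Sylow $3$-subgroup of $\Aut L$ is an extension of an abelian group of exponent $(q+1)_3$ by a group of exponent $3$, a contradiction.

\emph{Case $t=p>3$.} Apply Lemma \ref{l:red} to $G/K_2$ and the prime $r_+$. By Lemma \ref{l:tz}(ii), the group $S$ does not contain $G_2(q)$, so $S=S_6(q)$. Moreover, an element $y$ of order $r_0$ fixes a nonzero vector of $V$. The group $C_S(y)$ has a composition factor $L_2(q)$, so the Sylow $p$-subgroups of $C_{G/K_2}(y)$ are noncyclic by Lemma \ref{l:gen}(ii). Since $3s\notin\omega(\G)$, some chief factor $W$ of $G$ in $K_2$ is a $3$-group. The element $y$ normalizes a $p$-subgroup on which it acts nontrivially modulo $K$, so $C_W(y)\ne0$ by Lemma \ref{l:fix}(ii). Lemma \ref{l:fix}(i) now gives $3pr_0\in\omega(G)$, a contradiction.

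\emph{Case $t=p=3$.} If a prime $r>3$ divided $|K|$, then Lemma \ref{l:red} and the Frobenius group of Lemma \ref{l:mod} would give $r(q^3-1)_{2'}\in\omega(G)$. So $K$ is a $\{2,3\}$-group. Suppose that $S=O_8^+(q)$. Take $\eta$ and a prime $r>3$ dividing $q-\eta$, and let $|y|=r_\eta$. Lemmas \ref{l:red} and \ref{l:tz}(ii) show that $C_V(y)\ne0$. The Sylow $r$-subgroups of $C_S(y)$ are noncyclic, so $3rr_\eta\in\omega(G)$, contrary to Lemma \ref{l:pm}. Thus $S\ne O_8^+(q)$. Since $(q^4-1)_{2'}\in\omega(\G)$, Lemma \ref{l:zero}(ii) implies that $q-1$ or $q+1$ is a power of $2$. Hence $q=9$.

For each sign $\eta$ we have $3a_\eta\in\omega(G)\setminus\omega(\G)$. So there is $y_\eta\in G$ of order $a_\eta$ such that the solvable group $C_\eta=C_G(y_\eta)$ has a nontrivial Sylow $3$-subgroup, which lies in $K$. The group $C_\eta$ has no elements of order $6$ or $15$, and $C_S(y_\eta)$ has an element of order $4$ or $5$. By the Frattini argument, this Sylow subgroup is noncyclic. By Lemma \ref{l:gen}(iii), the Sylow $2$-subgroups of $C_\eta$ are cyclic or generalized quaternion. Those of $C_-$ have exponent at most $4$, so their proper subgroups are cyclic.

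Let $W$ be a chief factor in $K$ that is a $2$-group not centralized by $S$. Lemma \ref{l:mod}(ii), applied to $y_+$, shows that $K$ acts nontrivially on $W$. In particular, $S$ centralizes the factor of Lemma \ref{l:first}, and we take a chief series through this factor. Then $C_W(y_-)$ is a section of a proper subgroup of a Sylow $2$-subgroup of $C_-$, so it has order at most $2$. On the other hand, $R=O_3(K/C_K(W))\ne1$, and $y_-$ acts nontrivially on $R$. By Lemma \ref{l:fix}(ii), it fixes a nonzero vector in an irreducible $R\langle y_-\rangle$-submodule $U$ of $W$ on which $R$ is nontrivial. The Frobenius map inverts the linear characters of order $3$ of the center of the image of $R$, and an element of odd order cannot do so. Hence the endomorphism field of $U$ contains $\mathbb F_4$, and $|C_W(y_-)|\ge4$. So there is no such $W$.

It follows that a Sylow $2$-subgroup $P$ of $K$ is centralized by a subgroup covering $S$. By Lemma \ref{l:zero}(i), it has exponent $2$. It is also conjugate into $C_-$, so $|P|=2$. Since $(q^4-1)/4=1640\in\omega(G)$, we get $820\in\omega(\G)$, and so $PGSp_6(9)\le\G$. Then $4$ divides $|C_-|$, so $4a_-\in\omega(A)$ and $X_0=D$. But now $3280\in\omega(G)$ by Lemma \ref{l:occur}(iii), whereas $1640\notin\omega(\G)$.
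\end{proof}

\begin{lemma}\label{l:triv}
$K=1$.
\end{lemma}

\begin{proof}
Suppose that $K\ne1$. Since $3s\in\omega(\G)$, we have $S=L$, and we may assume that $\sigma\in\G$. Put $\overline X=\G/L$ and $\overline X_0=\overline X\cap D$. Let $W$ be a chief factor of $G$ in $K$. Then $C_W(\sigma)$ is a $G_2(q)$-module, and it is zero by Lemma \ref{l:tz}(i), because $6s\notin\omega(G)$. The automorphism $\sigma$ acts nontrivially on some $r$-subgroup of $L$ with $r>3$: take a Sylow $p$-subgroup if $p>3$, and a subgroup of a torus if $p=3$. By Lemma \ref{l:fix}(ii), the group $L$ centralizes $W$. Hence $G$ has a normal quasisimple subgroup $E$ that covers $L$ and centralizes $K$. As $\sigma$ acts on $E$, this group is $L$ or $Spin_8^+(q)$. It has an element of order $pr_0$, so $K$ is elementary abelian by Lemma \ref{l:zero}(i).

Suppose that $\gamma\in\G$. The preimage of $\langle\gamma\rangle$ in $G$ centralizes an element of order $pr_0$, so it has exponent $2$. Then $\gamma$ centralizes $K$, and so does $\sigma$, which is false. Thus $\overline X_0$ has order $3$ or is $Alt_4$. In case (b), the same argument with an element of order $25$ shows that $\G$ contains no $2$-element $\gamma\psi$ with $\psi\in\langle\varphi\rangle$. So in this case $\overline X=\overline X_0\times(\overline X\cap\langle\varphi\rangle)$.

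Let $e$ be the number of true statements among $E\ne L$ and $\hL\le\G$. Put $e_A=1$ if $\hL\le A$, and $e_A=0$ otherwise. The last element of Lemma \ref{l:occur}(iii) shows that $2^e(q^4-1)/4\in\omega(G)$. By Lemma \ref{l:zero}(ii), it follows that $e\le e_A$.

Put $w=a_\varepsilon$ in case (a), and $w=r_+$ in case (b). Then $2^{e_A}(q-\varepsilon)_2w\in\omega(A)$. In case (a), this holds by Lemma \ref{l:occur}(i, iii). In case (b), we have $|X:X_0|\equiv2\pmod4$, so $q=q_0^2$ and $\varepsilon=+$; by Lemmas \ref{l:coset} and \ref{l:occur}(ii), the group $A$ has an element of order $2(q_0^3+1)(q_0-1)$.

Let $h$ be the $2$-part of an element of $G$ of order $2^{e_A}(q-\varepsilon)_2w$. By Lemma \ref{l:pm}, its image $\overline h$ lies in $\G\cap\hL$ or, in case (b), in the extension of this group by a field involution. By Lemmas \ref{l:coset} and \ref{l:spec}, the order of $\overline h$ is at most $(q-\varepsilon)_2$ if $\hL\le\G$, and at most $(q-\varepsilon)_2/2$ otherwise. If $E\ne L$, we use $|h|\le2|\overline h|$. If $E=L$, then $G$ embeds in $\G\times G/L$. The order of $hL$ is at most $4$, and at most $2$ if $\overline h\in L$, so $|h|$ satisfies the same bound as $|\overline h|$. In all cases $|h|\le2^{e-1}(q-\varepsilon)_2$. Hence $e>e_A$, a contradiction.
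\end{proof}

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}

\begin{proof}[Proof of Theorem \ref{t:1}]
(ii) By Lemmas \ref{l:first} and \ref{l:triv}, the group $G$ is almost simple with socle $S$. Suppose that exactly one of $S$ and $L$ is $O_8^+(q)$. By Lemma \ref{l:zero}(ii), the number $(q^4-1)/4$ is an element order of $PGSp_6(q)$ or $SO_7(q)$. Hence $q=5$, and the common spectrum is that of $PGSp_6(5)$. It contains $126$, but neither $50$ nor $312$. By \eqref{e:even} and Lemma \ref{l:occur}, this is impossible for a group with socle $O_8^+(5)$.

Suppose that $\{S,L\}=\{S_6(q),O_7(q)\}$. By \eqref{e:even}, either both $G$ and $A$ contain a diagonal automorphism, or neither does. This contradicts Lemma \ref{l:zero}(ii), because
$$p(q^2+1)\in\omega(S_6(q))\setminus\omega(O_7(q)),\qquad(q^2+1)(q+1)\in\omega(PGSp_6(q))\setminus\omega(SO_7(q)).$$
Thus $S=L$.

(i) It suffices to find a nonzero $\mathbb F_2X$-module $V$ with $\omega(V\rtimes A)=\omega(A)$. Note that if $x\in A$ and $C_V(x)=0$, then all elements of $Vx$ are conjugate to $x$. Put $k=|X:X_0|$.

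Let $X_0$ be a nontrivial $2$-group. Take for $V$ a faithful irreducible module of the cyclic quotient of $X$ of order $(k)_{2'}$. Every $x\in A$ acts on $V$ trivially or without nonzero fixed vectors, and the elements of odd order that act trivially lie in $L$. So a new order has the form $2a$ with $a\in\omega(L)$ odd. All these numbers lie in $\omega(A)$, by Lemma \ref{l:occur}(i) and the hypothesis.

Let $X_0\simeq Alt_4$. Take $V=(\hL/L)\otimes W$, where $W$ is a faithful irreducible module of the cyclic quotient of $X$ of order $(k)_5$. Suppose that $Vx$ contains an element of order $2|x|$. Then $x$ acts on $V$ with order $1$ or $2$, and this order equals the $2$-part of $|x|$. By Lemma \ref{l:coset}, we have $|x|=db$, where $d$ is the order of the field part of $x$, $5\nmid d$, and $b\in\omega(\Inndiag O_8^\pm(q^{1/d}))$ is odd. Here $d$ is odd if $c=50$, and $(d)_2\le2$ if $c=100$. By Lemma \ref{l:occur}(ii), we have $2db\in\omega(A)$ unless $p=5$ and $b=25$.

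Consider this last case. If $5\mid k$, then $50d=5d\cdot10$ lies in $\omega(A)$ by Lemma \ref{l:coset}. If $5\nmid k$, then an element of order $25$ lies in $L$ and centralizes no involution of $\hL$. So $c\in\omega(A)$ implies that $(c)_2$ divides $k$. Hence $2d\mid k$, and $50d=2d\cdot25\in\omega(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $D=\langle\delta\rangle$ and $k_A=|X:X_0|$. If $D\le X$ and $p=5$, then Lemma \ref{l:coset} shows that $50\in\omega(A)$ exactly when $(k_A,10)>1$. So (ii) follows from Theorem \ref{t:1}. In the other cases, every group isospectral to $A$ is isomorphic to some $B$ with $L\le B\le\Aut L$. By \eqref{e:even}, we have $\hL\le B$ if and only if $\hL\le A$. Define $k_B$ in the same way as $k_A$. Every element order of $B$ has the form $d_1b$, where $d_1\mid k_B$, $q=q_1^{d_1}$ and $b\in\omega(\Inndiag L(q_1))$.

We show first that $k_A$ and $k_B$ have the same odd part. By symmetry, suppose that $d=(k_A)_t>(k_B)_t$ for an odd prime $t$. Let $t\ne3$. Choose $\eta$ with $t\nmid q^3-\eta$, and take $w\in R_{3m/d}(p)$ if $\eta=+$, and $w\in R_{6m/d}(p)$ if $\eta=-$. Then $w\in Y_\eta$, $w\nmid m$ and $dw\in\omega(A)$. Writing $dw=d_1b$, we get $tw\mid b$, contrary to Lemma \ref{l:spec}. Let $t=3$, and take $w\in R_{4m/d}(p)$. Then $w\in R_4(q)$, $w\nmid m$ and $dpw\in\omega(A)$. If $dpw=d_1b$, then $w\in R_4(q_1)$, so $d_1\mid d$ and $3pw\mid b$. This again contradicts Lemma \ref{l:spec}.

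If $D\le X$, then $50\notin\omega(A)$, so $k_A$ and $k_B$ are odd and $A=B$. Otherwise each of $A/L$ and $B/L$ is either $\langle\psi\rangle$, or $\langle\delta\psi\rangle$ with $|\psi|$ even, where $\psi\in\langle\varphi\rangle$.

Suppose that $A$ is of the second kind. Put $d=(k_A)_2$ and $q=q_0^d$, and let $q_0\equiv\varepsilon_0\pmod4$. Then $N=d(q_0^3-\varepsilon_0)\in\omega(A)$ and $(N)_2=(q-1)_2$. Write $N=d_1b$ as above. A primitive prime divisor of $q_0^3-\varepsilon_0$ with respect to $p$ lies in $R_3(q)$ and does not divide $m$. So it divides $b$, and $b$ divides $q_1^3\pm1$. If $b\in\omega(L(q_1))$, then $(d_1b)_2<(q-1)_2$, which is false. Hence $B$ is of the second kind and $(d_1)_2=(k_B)_2$. If this number exceeded $d$, we would have $d_1b\le d_1(q_1^3+1)<N$. So $(k_B)_2\le(k_A)_2$, and $A=B$ by symmetry.

Finally, let both groups be of the first kind. If $p=5$, then $25(k_A)_5\cdot2^a\in\omega(A)$ exactly when $2^a\mid k_A$, and so $A=B$. If $p\ne5$, then Lemma \ref{l:spec} gives $2\cdot\omega(L(q_1))\subseteq\omega(L(q_1^2))$ for every power $q_1$ of $p$. By Lemma \ref{l:coset}, the spectrum of $L\rtimes\langle\psi\rangle$ then depends only on the odd part of $|\psi|$. This proves (i) and (iii).
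\end{proof}

\end{document}
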